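\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\begin{document}
\title{Exact Periodic Solutions of Shell Models with Arbitrarily Many Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inviscid, unforced GOY shell model has periodic solutions in
Jacobi elliptic functions for arbitrarily many shells. Olesen and Jensen found
such solutions for three, six and nine shells and left the general case open.
For every shell ratio $r>1$, every coupling $0<\delta<1$ and every shell number
$N$ divisible by three, there is a solution with positive amplitudes. For
$r\ge2$, the models that conserve helicity or enstrophy have solutions for every
$N\ge3$. In the helicity conserving model the positive amplitudes behave,
uniformly in $N$, like $k^{-1/3}$ on two shells out of three and like $k^{-1}$
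on the third. Their limits are periodic solutions of the infinite model with
constant energy. The infinite model also has an open family of periodic
solutions with Kolmogorov scaling on all shells. These have oscillating energy
and are not limits of the finite solutions. All results carry over to the Sabra
model.
\end{abstract}

\maketitle

\section{Introduction}

Few time dependent solutions of the Euler equations are known exactly, and fewer
still involve motion over a wide range of scales. Shell models keep the
quadratic nonlinearity and the quadratic invariants of the fluid equations, but
use only one variable for each band of wave numbers. The GOY model
\cite{Gledzer,OY} and the Sabra model \cite{sabra} are the standard examples.
Periodic orbits offer one way to understand their dynamics. Such orbits have
been computed for plane Couette flow \cite{KK} and for the forced, viscous GOY
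model \cite{KY}.

Olesen and Jensen \cite{OJ} observed that the inviscid, unforced GOY model admits
an ansatz in which successive shells are proportional to
$\sn,\cn,\dn,\sn,\dots$. The amplitudes must then solve a nonlinear recursion
with two terminal conditions. They solved this system in closed form for three
shells, and numerically for six and nine shells at particular parameter values.
They left open whether it has real solutions in general. For infinitely many
shells they inserted a power law in the recursion, and argued that the
Kolmogorov law $k^{-1/3}$ emerges in the limit.

In this paper we settle the existence question throughout the three-dimensional
regime, and determine what happens as the number of shells grows. Let $N$ be the
number of shells, $k_n=r^n$ the wave numbers, $\delta$ the usual coupling
parameter and $\alpha_n$ the amplitudes. We prove the following.
\begin{itemize}
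\item[(A)] For all $r>1$, $0<\delta<1$ and $N=3,6,9,\dots$ there is an elliptic
solution with all $\alpha_n>0$.
\item[(B)] For all $r>1$ and $0<\delta<1$ the infinite model has an open family
of elliptic solutions with $\alpha_n$ of order $k_n^{-1/3}$ for all $n$. None of
them is a limit of elliptic solutions with finitely many shells.
\item[(C)] If moreover $(1-\delta)^3r^2\le1$, the solutions in (A) have
$\alpha_n$ of order $k_n^{-1}$ on the $\sn$ shells and of order $k_n^{-1/3}$ on
the others, uniformly in $N$. Along a subsequence they converge to an energy
conserving periodic solution of the infinite model.
\item[(D)] For $r\ge2$, and $\delta=1-1/r$ or $\delta=1+1/r^2$, there is an
elliptic solution with all $\alpha_n\ne0$ for every $N\ge3$.
\end{itemize}
The condition in (C) holds for every $r>1$ when helicity is conserved, that is,
when $\delta=1-1/r$. So the Kolmogorov solutions anticipated in \cite{OJ} do
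exist, but the finite solutions approach something else.

Several earlier works are related to ours. The ansatz is that of \cite{OJ}. The
use of triple products, and the map governing their ratios, come from the theory
of static solutions \cite{KLWB,BLLP}. For dyadic models, separable solutions
with Kolmogorov scaling were constructed in \cite{BFM,Jeong,Metta}. There all
shells share one time factor $1/(t-t_0)$, and the motion is not periodic. For
the inviscid Sabra and GOY models, Constantin, Levant and Titi \cite{CLT} proved
that weak solutions exist globally, and that they conserve energy if
$\sum k_n^{2/3}|u_n|^2$ stays bounded. The solutions of the infinite model in (B)
and (C) lie just outside this class. Recently Kim \cite{Kim} gave a
computer-assisted proof of blow-up from smooth data for $r=2$, $\delta=1/2$. We
know of no earlier existence proof for the elliptic solutions with a general
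number of shells. Our arguments use no numerical input.

\section{Reduction to a three-shell model}

\subsection{The amplitude equations}

We write $\theta=1-\delta$ and $R=r^{-2}$. Without forcing and viscosity the GOY
model is
\begin{equation}
\dot u_n=i\left(k_nu_{n+1}u_{n+2}-\delta k_{n-1}u_{n-1}u_{n+1}
-\theta k_{n-2}u_{n-1}u_{n-2}\right)^*,
\label{goy}
\end{equation}
with $u_n=0$ for $n\le0$ and for $n>N$. We allow $N=\infty$, in which case
(\ref{goy}) is required to hold for each $n\geq1$. Following \cite{OJ} we put
\begin{equation}
u_n=-i\alpha_nF_n(t),\qquad F_{n+3}=F_n,\qquad \alpha_1=\alpha_2=\alpha_3=1,
\label{ansatz}
\end{equation}
where the $F_n$ are real functions and $\alpha_1,\dots,\alpha_N$ are real and
nonzero. Define
\begin{equation}
T_n=r^{n-1}\alpha_n\alpha_{n+1}\alpha_{n+2},\qquad
M_n=\delta T_{n-1}+\theta T_{n-2},\qquad e_n=T_n-M_n .
\label{T}
\end{equation}
Thus $T_1=1$, while $T_n=0$ for $n\le0$ and for $n\ge N-1$. Equation (\ref{goy})
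becomes $\alpha_n^2\dot F_n=re_nF_{n+1}F_{n+2}$. If
$\lambda_n=e_n/\alpha_n^2$ has period three, the whole model therefore collapses
to the Euler top
\begin{equation}
\dot F_1=r\lambda_1F_2F_3,\qquad \dot F_2=r\lambda_2F_3F_1,\qquad
\dot F_3=r\lambda_3F_1F_2,
\label{top}
\end{equation}
where $\lambda_1=1$.

Let $q_n=T_n/T_{n-1}$. From (\ref{T}) we have
\begin{equation}
\alpha_{n+3}=\alpha_n\,q_{n+1}/r ,
\label{alpha}
\end{equation}
so the periodicity of $\lambda_n$ amounts to
\begin{equation}
e_{n+3}=R\,q_{n+1}^2\,e_n,\qquad 1\le n\le N-3 .
\label{rec}
\end{equation}
Conversely, nonzero numbers $T_1=1,T_2,\dots,T_{N-2}$ that satisfy (\ref{rec})
give amplitudes through (\ref{alpha}). This is the recursion of \cite{OJ} in new
variables, and the terminal conditions are now $T_{N-1}=T_N=0$.

Since $\delta+\theta=1$, we have the two identities
\begin{equation}
\Pi_n\equiv T_n+\theta T_{n-1}=\sum_{m\le n}e_m,\qquad
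\Delta_n\equiv T_n-T_{n-1}=e_n-\theta\Delta_{n-1}.
\label{flux}
\end{equation}

\subsection{Time dependence}

If $\lambda_1>0>\lambda_2,\lambda_3$, direct differentiation shows that
(\ref{top}) is solved by
\begin{equation}
F_1=\frac{\omega\kappa\,\sn(\omega t,\kappa)}{r\sqrt{\lambda_2\lambda_3}},\qquad
F_2=\frac{\omega\kappa\,\cn(\omega t,\kappa)}{r\sqrt{|\lambda_1\lambda_3|}},\qquad
F_3=\frac{\omega\,\dn(\omega t,\kappa)}{r\sqrt{|\lambda_1\lambda_2|}} .
\label{jacobi}
\end{equation}
The frequency $\omega>0$ and the modulus $0<\kappa<1$ are arbitrary, and the
period is $4K(\kappa)/\omega$.

For finite $N$, (\ref{flux}) gives $\sum\lambda_n\alpha_n^2=0$. If the
$\lambda_n$ are nonzero, one of the three therefore differs in sign from the
other two. Then (\ref{jacobi}) applies after a cyclic relabelling and, if
necessary, a reversal of time. In \cite{OJ} a solution is called acceptable when
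$\delta-r\alpha_4>0$, which is our $\lambda_2<0$. The solutions in (A), (B) and
(C) are all acceptable in this sense.

\section{Many shells}

In this section and the next, $r>1$ and $0<\delta<1$. The symbols $\lesssim$,
$\gtrsim$ and $\asymp$ denote bounds with positive constants that depend only on
$r$ and $\delta$. The letter $C$ denotes such a constant.

\subsection{Positive amplitudes}

Suppose that $N$ is finite and that all $\alpha_n$ are positive. Then $e_1>0$,
whereas $e_{N-1}<0$ and $e_N<0$. The signs of the $e_n$ have period three, so
they must be $+,-,-,+,-,-,\dots$, and $N=3J+3$ for some $J\ge0$. This suggests
grouping the shells in blocks of three. For $j\ge0$ we put
\begin{gather}
\tau_j=T_{3j+1},\qquad a_j=e_{3j+1},\qquad b_j=-e_{3j+2},\qquad c_j=-e_{3j+3},
\nonumber\\
\beta_j=b_j/M_{3j+2},\qquad \gamma_j=c_j/M_{3j+3},\qquad
\bar\beta_j=1-\beta_j,\qquad \bar\gamma_j=1-\gamma_j .
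\end{gather}
Starting from $\tau_0=a_0=1$, we then have
\begin{equation}
\begin{aligned}
T_{3j+2}&=\bar\beta_jM_{3j+2}, &\qquad T_{3j+3}&=\bar\gamma_jM_{3j+3},\\
a_{j+1}&=Rq_{3j+2}^2a_j, & \tau_{j+1}&=a_{j+1}+M_{3j+4}.
\end{aligned}
\label{block}
\end{equation}
The remaining equations in (\ref{rec}) are
\begin{equation}
b_{j+1}=Rq_{3j+3}^2b_j,\qquad c_{j+1}=Rq_{3j+4}^2c_j .
\label{bc}
\end{equation}

Any pair $b_0,c_0>0$ generates a sequence through (\ref{block}) and (\ref{bc}),
which we call its orbit. The orbit stays positive as long as
$\beta_j,\gamma_j<1$. A positive solution with $3J+3$ shells is the same thing
as an orbit that stays positive for $j<J$ and reaches $\beta_J=\gamma_J=1$.

The following estimates use only (\ref{block}), with $\beta_j,\gamma_j$ between
$0$ and $1$. Since $\tau_j\ge\delta T_{3j}$,
\begin{equation}
\delta\tau_j\le M_{3j+2}\le(\delta+\theta/\delta)\tau_j,\qquad
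\theta\tau_j\le M_{3j+3}\le(\delta^2+2\theta)\tau_j .
\label{M}
\end{equation}
Also $a_j\le\tau_j$, so $a_{j+1}\lesssim\bar\beta_j^2\tau_j$. Hence
\begin{equation}
T_{3j+2}\asymp\bar\beta_j\tau_j,\qquad T_{3j+3}\asymp\bar\gamma_j\tau_j,\qquad
\tau_{j+1}\asymp(\bar\beta_j+\bar\gamma_j)\tau_j .
\label{sizes}
\end{equation}

\subsection{Existence for $3,6,9,\dots$ shells}

For $J=0$ there is nothing to solve. For $J\ge1$ we fix $\beta_J=\gamma_J=1$ and
take $\beta_j,\gamma_j\in(0,1)$, $0\le j<J$, as independent unknowns. We define
the $T_n$ by (\ref{block}). They are positive for $n\le N-2$, and the terminal
conditions hold automatically. It remains to satisfy (\ref{bc}).

Let $\phi(x)=x/(1-x)^2$, which is an increasing bijection from $(0,1)$ to
$(0,\infty)$. Equations (\ref{bc}) can be written as
\begin{equation}
\phi(\beta_j)=\beta_{j+1}P_j,\qquad \phi(\gamma_j)=\gamma_{j+1}Q_j,
\qquad 0\le j<J,
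\label{fixed}
\end{equation}
where, by (\ref{M}) and (\ref{sizes}),
\begin{equation}
P_j=\frac{M_{3j+2}M_{3j+5}}{R\,T_{3j+3}^2}\asymp
\frac{\bar\beta_j+\bar\gamma_j}{\bar\gamma_j^2},\qquad
Q_j=\frac{M_{3j+3}M_{3j+6}}{R\,\tau_{j+1}^2}\asymp
\frac1{\bar\beta_j+\bar\gamma_j}.
\end{equation}
There is thus a constant $B=B(r,\delta)\ge1$ such that
\begin{equation}
1/B\le P_j\le B/\bar\gamma_j^2,\qquad 1/B\le Q_j\le B/\bar\gamma_j .
\label{PQ}
\end{equation}

Put $\eta=1/(B+1)$, so that $\phi(1-\eta)=B/\eta$. Define $\eta'\le\eta$ by
$\phi(1-\eta')=B/\eta^2$. Finally put $m_J=1$ and $m_j=\phi^{-1}(m_{j+1}/B)$,
and note that $0<m_j\le1-\eta$ for $j<J$. Consider the compact box
\begin{equation}
m_j\le\beta_j\le1-\eta',\qquad m_j\le\gamma_j\le1-\eta,\qquad 0\le j<J .
\end{equation}
On this box, (\ref{PQ}) gives
\[
m_{j+1}/B\le\beta_{j+1}P_j\le B/\eta^2,\qquad
m_{j+1}/B\le\gamma_{j+1}Q_j\le B/\eta .
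\]
So the continuous map
$(\beta_j,\gamma_j)\mapsto
\bigl(\phi^{-1}(\beta_{j+1}P_j),\phi^{-1}(\gamma_{j+1}Q_j)\bigr)$
sends the box into itself. By Brouwer's theorem it has a fixed point, which
solves (\ref{fixed}). We have proved:

\medskip\noindent
{\bf (A)} {\it For every $r>1$, $0<\delta<1$ and $N=3,6,9,\dots$ there are
positive amplitudes $\alpha_n$, with $\lambda_2,\lambda_3<0$, such that
(\ref{ansatz}) and (\ref{jacobi}) solve the GOY model for all $\omega$ and
$\kappa$.}
\medskip

For $N=6$, $r=2$ and $\delta=1/2$, the first solution listed in \cite{OJ} is of
this type.

The same inequalities give bounds for every positive solution, uniformly in $N$.
For $j<J$, (\ref{fixed}) and (\ref{PQ}) imply $\gamma_j\le B\bar\gamma_j$. Hence
$\bar\gamma_j\ge\eta$, and then $\bar\beta_j\ge\eta'$. With $B_1=B/\eta'^2$ we
obtain
\begin{equation}
q_n\asymp1\quad(2\le n\le N-2),\qquad
\beta_{j+1}\le B_1\beta_j,\qquad \gamma_{j+1}\le B_1\gamma_j .
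\label{apriori}
\end{equation}

\section{Infinitely many shells}

\subsection{Inequalities along an orbit}

Consider an orbit with $\beta_i,\gamma_i<1$ for all $i<l$. For $j\le l$ define
\begin{equation}
S=\sum_{i=j}^{l-1}\ln q_{3i+2},\qquad G=\sum_{i=j}^{l-1}\ln q_{3i+3},\qquad
H=\sum_{i=j}^{l-1}\ln q_{3i+4}.
\end{equation}
Then
\begin{equation}
\frac{\tau_l}{\tau_j}=e^{S+G+H},\qquad
\frac{a_l}{a_j}=R^{l-j}e^{2S},\qquad
\frac{b_l}{b_j}=R^{l-j}e^{2G},\qquad
\frac{c_l}{c_j}=R^{l-j}e^{2H}.
\label{SGH}
\end{equation}
In terms of the static ratio map $\psi(q)=\delta+\theta/q$, equations
(\ref{block}) give
\begin{equation}
q_{3i+2}=\bar\beta_i\,\psi(q_{3i+1}),\qquad
q_{3i+3}=\bar\gamma_i\,\psi(q_{3i+2}),\qquad q_{3i+4}\ge\psi(q_{3i+3}),
\label{psi}
\end{equation}
where $\psi(q_1)$ means $\delta$.

We first bound $S$ from above. Since $\psi$ is decreasing,
$q_{3i+5}\le\psi(\psi(\psi(q_{3i+2})))$. Moreover $\psi(q)$ lies between $1$ and
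$1/q$, and so does its third iterate. Hence $q_{3i+5}>1$ implies
$q_{3i+2}q_{3i+5}\le1$. Each factor of $e^S$ that exceeds one, except possibly
the first factor, can thus be paired with its predecessor, and these pairs are
disjoint. The first factor is at most $\delta+\theta/\delta$ by (\ref{M}). It
follows that $S\le C$, and that $a_l\lesssim R^{l-j}\tau_j$. By (\ref{flux}),
$\tau_l\le\Pi_{3l+1}\le\Pi_{3j+1}+\sum_{i=j+1}^{l}a_i$. Since
$\Pi_{3j+1}\lesssim\tau_j$, we have shown that
\begin{equation}
S\le C,\qquad \tau_l\lesssim\tau_j .
\label{upper}
\end{equation}

For lower bounds we use $\psi(q)\ge q^{-\theta}$, the inequality between the
arithmetic and geometric means. Summing the logarithms of (\ref{psi}) gives
\begin{align}
H+\theta G&\ge0,\label{I}\\
G+\theta S&\ge\textstyle\sum_{i=j}^{l-1}\ln\bar\gamma_i,\label{II}\\
S+\theta H&\ge\textstyle\sum_{i=j}^{l-1}\ln\bar\beta_i+(1+\theta)\ln\delta .
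\label{III}
\end{align}
In the last line the two end terms were estimated by
$\psi(q_{3j+1})\ge\delta$ and $q_{3l+1}\ge\delta$.

\subsection{Solutions with Kolmogorov scaling}

We now show that an orbit is trapped once $\beta_j+\gamma_j$ is small. Suppose
that $\sum_{i=j}^{l-1}(\beta_i+\gamma_i)\le1/2$. Then the left sides of
(\ref{I})--(\ref{III}) are bounded below. Their sum is
$(1+\theta)\ln(\tau_l/\tau_j)$, which is bounded above by (\ref{upper}). So all
three are bounded. The determinant of these three linear forms has absolute
value $1+\theta^3$, and therefore $|S|,|G|,|H|\le C$. By (\ref{SGH}) and
(\ref{M}) there is then a constant $C_1\ge1$ with
\begin{equation}
\tau_l\asymp\tau_j,\qquad
\beta_l+\gamma_l\le C_1R^{l-j}(\beta_j+\gamma_j).
\label{trap}
\end{equation}
Here one bounds $\beta_l$ first. The bound on $\gamma_l$ follows provided
$\beta_l<1$, as is the case below.

Put $\epsilon_0=(1-R)/(2C_1)$. If $\beta_j+\gamma_j<\epsilon_0$, then
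(\ref{trap}) reproduces the hypothesis with $l+1$ in place of $l$. By induction,
the orbit stays positive forever and (\ref{trap}) holds for all $l\ge j$.

Let $\mathcal K$ be the set of pairs $(b_0,c_0)$ whose orbit reaches
$\beta_j+\gamma_j<\epsilon_0$ for some $j$. This set is open, and it contains
all sufficiently small positive pairs. Along such an orbit $e_n$ decays
exponentially. So does $\Delta_n$, by (\ref{flux}). Hence $T_n$ converges
exponentially to a limit $T_\infty$, which is positive by (\ref{trap}). Equation
(\ref{alpha}) now shows that $k_n^{1/3}\alpha_n$ has a positive limit in each
residue class modulo three. The energy $E=\sum|u_n|^2$ is finite, and
\begin{equation}
\dot E=2r\Bigl(\sum_ne_n\Bigr)F_1F_2F_3=2r(1+\theta)T_\infty F_1F_2F_3 .
\label{energy}
\end{equation}

A solution of (\ref{rec}) is determined by $(\lambda_2,\lambda_3)$, and for a
solution with finite $N$ the point $(-\lambda_2,-\lambda_3)$ cannot lie in the
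open set $\mathcal K$. We conclude:

\medskip\noindent
{\bf (B)} {\it For every $r>1$ and $0<\delta<1$, each point of the nonempty open
set $\mathcal K$ gives periodic solutions (\ref{ansatz}), (\ref{jacobi}) of the
infinite model. The sequence $k_n^{1/3}\alpha_n$ approaches a positive sequence
of period three, and the energy oscillates according to (\ref{energy}). These
amplitudes are not termwise limits of amplitudes with finite $N$.}
\medskip

During part of each period these solutions lose energy to infinite wave number,
and during the rest they regain it.

\subsection{Scaling of the finite solutions}

Now take any positive solution with $N=3J+3$ shells, and assume that
\begin{equation}
\theta^3\le R .
\label{cond}
\end{equation}
The orbit terminates, so it is never trapped. Thus
$\beta_j+\gamma_j\ge\epsilon_0$ for all $j\le J$. We introduce
\begin{equation}
f_j=\frac{a_j}{R^j},\qquad U_j=\frac{b_j}{R^j},\qquad
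V_j=\frac{c_j}{\theta R^j},\qquad W_j=\frac{\Delta_{3j+3}}{R^{j+1}} .
\end{equation}
Then $W_{-1}=W_J=0$, and by (\ref{M}) and (\ref{upper})
\begin{equation}
\tau_j\asymp R^j(U_j+V_j),\qquad f_j\lesssim1 .
\label{tau}
\end{equation}
Our aim is to show that $U_j\asymp V_j\asymp1$ and $f_j\asymp R^{2j}$. We
proceed in three steps.

\medskip
{\it A linear equation for $W_j$.} Iterating the second identity in
(\ref{flux}) three times gives
\begin{equation}
RW_j+\theta^3W_{j-1}=\theta(U_j-V_j)+\theta^2f_j,\qquad 0\le j\le J .
\label{hel}
\end{equation}
For $j<J$, (\ref{bc}) gives $U_{j+1}-U_j=(q_{3j+3}^2-1)U_j$ and
$V_{j+1}-V_j=(q_{3j+4}^2-1)V_j$. We have $q_n-1=\Delta_n/T_{n-1}$ and
$\Delta_{3j+4}=R^{j+1}(f_{j+1}-\theta W_j)$. Therefore
\begin{equation}
U_{j+1}-U_j=\xi_jW_j,\qquad V_{j+1}-V_j=\zeta_j(f_{j+1}-\theta W_j),
\label{UV}
\end{equation}
where, by (\ref{apriori}),
\[
\xi_j=\frac{Rb_j(1+q_{3j+3})}{T_{3j+2}}\asymp\beta_j,\qquad
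\zeta_j=\frac{Rc_j(1+q_{3j+4})}{\theta T_{3j+3}}\asymp\gamma_j .
\]
Subtracting two consecutive equations (\ref{hel}), we find
\begin{equation}
(R-\theta^3+\mu_j)W_j-RW_{j+1}+\theta^3W_{j-1}=h_j,\qquad 0\le j<J,
\label{lin}
\end{equation}
with $\mu_j=\theta\xi_j+\theta^2\zeta_j$ and
$h_j=\theta\zeta_jf_{j+1}+\theta^2(f_j-f_{j+1})$. Here $|h_j|\lesssim f_j$.
Because $\beta_j+\gamma_j\ge\epsilon_0$, we also have $\mu_j\ge\mu$ for some
$\mu=\mu(r,\delta)>0$.

We estimate $W$ with exponential weights, in the manner of Combes and Thomas
\cite{CT}. Choose $\nu>0$ with $2(e^\nu-1)\le\mu/2$. Fix $l$, and put
$w_j=e^{-\nu|j-l|}$ and $Z_j=w_jW_j$. Multiplying (\ref{lin}) by $w_j^2W_j$ and
summing, we get
\[
\sum_j(R-\theta^3+\mu_j)Z_j^2
-\sum_j\Bigl(R\frac{w_j}{w_{j+1}}-\theta^3\frac{w_{j+1}}{w_j}\Bigr)Z_jZ_{j+1}
=\sum_jw_jh_jZ_j .
\]
By (\ref{cond}), the bracket in the second sum has absolute value at most
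$R-\theta^3+\mu/2$. The left side is therefore at least
$\frac\mu2\sum Z_j^2$, and the Cauchy--Schwarz inequality yields
\begin{equation}
W_l^2\lesssim\sum_je^{-2\nu|j-l|}f_j^2 .
\label{green}
\end{equation}
In particular $|W_l|\lesssim1$. From (\ref{hel}) we then get
\begin{equation}
|U_j-V_j|\lesssim1,\qquad 0\le j\le J .
\label{diff}
\end{equation}

\medskip
{\it The first block does not degenerate.} We claim that
$\beta_0,\gamma_0\gtrsim1$, or equivalently that $U_0\asymp V_0\asymp1$. Let $L$
be a large integer, to be fixed in terms of $r$ and $\delta$. If $J\le L$, then
(\ref{apriori}) gives $\beta_0,\gamma_0\ge B_1^{-L}$. So let $J>L$, and take
$S,G,H$ between the blocks $0$ and $L$. The constants in the next two paragraphs
do not depend on $L$.

Suppose that $\gamma_0\le\epsilon$. By (\ref{apriori}) and (\ref{upper}) we can
choose $\epsilon=\epsilon(L,r,\delta)\le\epsilon_0/2$ so small that
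$\sum_{i\le L}\gamma_i\le1/2$ and $V_L\le1$. Then $U_L\lesssim1$ by
(\ref{diff}), and so $\tau_L\lesssim R^L$. Also $\beta_0\ge\epsilon_0/2$, and
$U_L=U_0e^{2G}$ gives $G\le C$. Inequality (\ref{II}) reads
$G+\theta S\ge-1$. Together with $G\le C$ and $S\le C$, it bounds both $S$ and
$G$ from below. Then (\ref{I}) bounds $H$ from below. Hence
$\tau_L=e^{S+G+H}\gtrsim1$.

Suppose instead that $\beta_0\le\epsilon$. In the same way we can arrange that
$\sum_{i\le L}\beta_i\le1/2$ and $U_L\le1$. Then $V_L\lesssim1$ and
$\tau_L\lesssim R^L$. This time $V_0\gtrsim1$, so $H\le C$. Now (\ref{I}) bounds
$G$ from below. Inequality (\ref{III}), together with $H\le C$ and $S\le C$,
bounds $S$ and $H$ from below. Again $\tau_L\gtrsim1$.

In both cases we find $1\lesssim R^L$, which is false for large $L$. Fixing such
an $L$, and then $\epsilon$, proves the claim.

\medskip
{\it The exponents.} Take $S,G,H$ between the blocks $0$ and $l\le J$. By
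(\ref{I}),
\[
U_l^\theta V_l=U_0^\theta V_0\,e^{2(\theta G+H)}\gtrsim1 .
\]
Combined with (\ref{diff}), this shows that $U_l\asymp V_l\gtrsim1$. We now have
two expressions for $\tau_l$. From (\ref{SGH}),
$\tau_l\asymp e^S\sqrt{U_lV_l}$, and from (\ref{tau}),
$\tau_l\asymp R^l\sqrt{U_lV_l}$. Hence $f_l=e^{2S}\asymp R^{2l}$.

Inserting this in (\ref{green}) and (\ref{UV}), we find a
$\sigma=\sigma(r,\delta)<1$ such that
\begin{equation}
|W_l|+|U_{l+1}-U_l|+|V_{l+1}-V_l|\lesssim\sigma^l,\qquad 0\le l<J .
\label{decay}
\end{equation}
Thus $U_l\asymp V_l\asymp1$. Finally $\alpha_{3j+1}^2=R^jf_j$,
$\alpha_{3j+2}^2=R^jU_j/U_0$ and $\alpha_{3j+3}^2=R^jV_j/V_0$. Therefore
\begin{equation}
\alpha_n\asymp k_n^{-1}\quad(n\equiv1\bmod3),\qquad
\alpha_n\asymp k_n^{-1/3}\quad(n\not\equiv1\bmod3),
\label{scaling}
\end{equation}
for all $n\le N$, with constants independent of $N$.

\subsection{The limit $N\to\infty$}

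Choose a positive solution for each $N=3,6,9,\dots$. Since $b_0\asymp c_0\asymp1$,
the pairs $(b_0,c_0)$ converge to a positive pair along a subsequence. Each fixed
$T_n$ stays bounded away from zero and infinity, so the recursion passes to the
limit. We obtain an infinite positive orbit that satisfies (\ref{hel}),
(\ref{decay}) and (\ref{scaling}). By (\ref{scaling}) the amplitudes converge in
$\ell^2$. In the limit orbit $T_n\asymp k_n^{-2/3}\to0$. Hence $\sum e_n=0$, and
the first equality in (\ref{energy}) shows that the energy is constant.

The tail of this solution can be found explicitly. By (\ref{decay}) and
(\ref{hel}), $U_j$ and $V_j$ have a common limit $U_\infty>0$. Also
$q_{3j+1}\to1$, because $\Delta_{3j+1}=R^j(f_j-\theta W_{j-1})$ and
$\tau_j\asymp R^j$. From (\ref{flux}),
\[
\tau_j\Bigl(1+\frac\theta{q_{3j+1}}\Bigr)
=\sum_{i\ge j}(b_i+c_i)-\sum_{i>j}a_i ,
\]
and so $R^{-j}\tau_j\to U_\infty/(1-R)$. Since
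$\tau_j=r^{3j}\alpha_{3j+1}\alpha_{3j+2}\alpha_{3j+3}$, it follows that
$r^{3j}\alpha_{3j+1}\to\sqrt{b_0c_0/\theta}/(1-R)$. We insert these limits in
(\ref{jacobi}) and put $A=r^{-1}\sqrt{\theta U_\infty/(b_0c_0)}$. As
$j\to\infty$, uniformly in time,
\begin{equation}
\begin{aligned}
i\,k_{3j+1}u_{3j+1}&\to
\frac{\omega\kappa}{\sqrt{1-\delta}\,(1-r^{-2})}\,\sn(\omega t,\kappa),\\
i\,r^ju_{3j+2}&\to\frac{A\omega\kappa}{\sqrt{1-\delta}}\,\cn(\omega t,\kappa),
\qquad
i\,r^ju_{3j+3}\to A\omega\,\dn(\omega t,\kappa).
\end{aligned}
\label{tail}
\end{equation}
To summarize:

\medskip\noindent
{\bf (C)} {\it Let $r>1$, $0<\delta<1$ and $(1-\delta)^3r^2\le1$. Every solution
with finitely many shells and positive amplitudes obeys (\ref{scaling}),
uniformly in $N$. For fixed $\omega$ and $\kappa$, every sequence of such
solutions with $N\to\infty$ has a subsequence that converges in $\ell^2$,
uniformly in time. The limit is a periodic solution of the infinite model, with
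constant energy and with the tail (\ref{tail}).}
\medskip

The energy in these solutions has the Kolmogorov distribution over the scales,
because two shells out of three do. However, every triad contains one $\sn$
shell, whose amplitude is much smaller. This is why the energy flux decays like
$k^{-2/3}$, although the spectrum is that of a cascade.

\section{Conclusions}

The elliptic solutions of \cite{OJ} exist for every shell ratio, every coupling
$0<\delta<1$ and every number of shells divisible by three. At the customary
values $r=2$ and $\delta=1/2$ or $5/4$ they exist for every $N\ge3$, as shown in
Appendix A. With infinitely many shells we found two different kinds of periodic
motion. One has Kolmogorov scaling on all shells and exchanges energy with
infinite wave number. The other conserves energy and has $k^{-1}$ scaling on
every third shell. Under the condition (\ref{cond}), which covers all helicity
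conserving models, the positive finite solutions can only approach the second
kind.

We have not proved that the positive solution is unique, and we make no claim
about its stability. The scaling of the finite solutions for
$(1-\delta)^3r^2>1$ remains open. So does existence for $\delta>1$ outside the
enstrophy conserving models with $r\ge2$.

\section*{Appendix A: Solutions with any number of shells}

Here we prove statement (D). Let $r\ge2$, and let $\delta=1-1/r$ or
$\delta=1+1/r^2$. In both cases $1/2\le\delta\le5/4$ and $|\theta|\le1/2$. For
$N=3$ we have $(\lambda_1,\lambda_2,\lambda_3)=(1,-\delta,-\theta)$. For $N=4$,
(\ref{rec}) is solved by $T_2=-\theta r^2$, and the $\lambda_n$ are $1$,
$-\theta r^2-\delta$ and $\theta(\delta r^2-1)$. None of these vanishes.

For $N\ge5$ we count the shells from the top. Put $p_i=q_{N-1-i}$ and
$x_i=1/p_i$ for $1\le i\le N-3$. Put also $p_0=p_{-1}=0$, and $x_i=0$ for
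$i>N-3$. Then (\ref{rec}) with $n=N-2-i$ becomes
\begin{equation}
p_i=\frac{r^2D_i}{g_i},\qquad D_i=p_{i-1}(p_{i-2}-\delta)-\theta,\qquad
g_i=1-x_{i+1}(\delta+\theta x_{i+2}).
\label{down}
\end{equation}
Given $(x_2,\dots,x_{N-3})$, we compute the $g_i$, and then $p_1,p_2,\dots$ in
turn from (\ref{down}). We take the $1/p_i$ as the new values of the $x_i$. We
shall exhibit a box that this map preserves. In both cases the box has
$|x_i|\le1/20$ for $i\ge4$, so that $0.93\le g_i\le1.07$ for $i\ge3$.

For $\delta=1-1/r$ we take $0\le x_2\le2/3$ and $-1/10\le x_3\le0$. Then
$1/3\le g_1\le1$ and $1\le g_2\le1.11$. We find successively
\begin{gather*}
p_1=-r/g_1\le-r,\qquad p_2\ge r^2(r-1-1/r)/1.11\ge1.8,\\
p_3\le-4(1.8)(2.5)/1.07\le-16,\qquad p_4\le-4(16)(0.8)/1.07\le-20 .
\end{gather*}

For $\delta=1+1/r^2$ we take $-2/3\le x_2\le0$ and $0\le x_3\le1/2$. Then
$1\le g_1\le11/6$ and $0.36\le g_2\le1$. Now
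\begin{gather*}
6/11\le p_1=1/g_1\le1,\qquad p_2=-\bigl((r^2+1)p_1-1\bigr)/g_2\le-1.7,\\
p_3\ge(|p_2|+1)/1.07\ge2.5,\qquad
p_4\le-4\bigl((2.5)(2.7)-1/4\bigr)/1.07\le-20 .
\end{gather*}

In both cases $|p_3|\ge2$ and $|p_4|\ge20$. For $i\ge5$, induction gives
\[
|p_i|\ge4\bigl(20\,(2-5/4)-1/2\bigr)/1.07\ge20 .
\]
So the map is continuous and sends the box into itself. Brouwer's theorem gives
a solution of (\ref{down}) in which all $p_i$ are finite and nonzero. The same
estimates show that $D_1$, $D_2$ and $D_3$ are nonzero. Since $e_N$, $e_{N-1}$
and $e_{N-2}$ are nonzero multiples of these numbers,
$\lambda_1\lambda_2\lambda_3\ne0$. By Section II\,B we have proved:

\medskip\noindent
{\bf (D)} {\it For $r\ge2$, $\delta\in\{1-1/r,\,1+1/r^2\}$ and every $N\ge3$,
the GOY model has periodic solutions (\ref{ansatz}) with all $\alpha_n\ne0$. The
functions $F_1,F_2,F_3$ are multiples of $\sn,\cn,\dn$ in some order, with
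arbitrary frequency and modulus.}

\section*{Appendix B: The Sabra model}

In our notation the Sabra model \cite{sabra} is
\begin{equation}
\dot u_n=i\left(k_nu_{n+1}^*u_{n+2}-\delta k_{n-1}u_{n-1}^*u_{n+1}
+\theta k_{n-2}u_{n-1}u_{n-2}\right).
\end{equation}
For real $v_n$, putting $u_n=iv_n$ here and $u_n=-iv_n$ in (\ref{goy}) leads to
the same system,
\begin{equation}
\dot v_n=k_nv_{n+1}v_{n+2}-\delta k_{n-1}v_{n-1}v_{n+1}
-\theta k_{n-2}v_{n-1}v_{n-2}.
\end{equation}
This common real subsystem is well known; see for instance \cite{Kim}. All our
solutions lie in it. Statements (A)--(D) therefore hold for the Sabra model, with
the same amplitudes and with $u_n$ replaced by $-u_n$.

\end{document}
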